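\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem*{theorema}{Theorem 1}
\newtheorem*{theoremb}{Theorem 2}
\newtheorem*{theoremc}{Theorem 3}

\begin{document}

\title{Linear time algorithms for systems of conjugacy equations in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a fixed word-hyperbolic group, possibly with torsion. Buckley and Holt showed that two lists of $m$ words of length at most $\mu$ can be tested for conjugacy in $G$ in time $O(m\mu)$, which may be quadratic in the size $N$ of the input. We obtain the optimal bound $O(N)$, and extend it to two more general problems. The first is to solve a system of equations over $G$, in any number of unknowns, in which each equation has at most two occurrences of unknowns. With three occurrences this problem is NP-hard whenever $G$ is not virtually cyclic. The second is to test two unordered finite subsets of $G$ for conjugacy. All of the algorithms are deterministic.
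\end{abstract}

\section{Introduction}

In \cite{BH}, Buckley and Holt prove that two lists $A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_m)$ of words of length at most $\mu$ can be tested for conjugacy in a fixed word-hyperbolic group in time $O(m\mu)$. This improved on work of Bridson and Howie \cite{BrHo}, and extended the linear time algorithm of Epstein and Holt \cite{EH} for single elements. Holt, Lohrey and Schleimer \cite{HLS} have since shown that the problem is solvable in polynomial time even when the words are compressed.

The size of the input is $N=m+\sum_i(|a_i|+|b_i|)$. So the bound $O(m\mu)$ is linear when the words have comparable lengths, but one long word among many short ones makes it quadratic. Our first result removes this defect.

\begin{theorema}
Let $G$ be a word-hyperbolic group. There is an algorithm which takes two lists $A$ and $B$ of words of total size $N$ and, in time $O(N)$, decides whether $A^g=B$ for some $g\in G$, finds such a $g$ if there is one, and finds generators of the centraliser $C_G(A)$.
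\end{theorema}

For free groups a linear bound was already known; see \cite[Section 7]{Wr}. Theorem 1 is a fairly short deduction from \cite{BH}, and most of the paper is concerned with proving the same bound in greater generality.

To conjugate $A$ to $B$ is to solve the equations $x^{-1}a_ix=b_i$. Call a finite system of equations over $G$ \emph{binary} if each equation has at most two occurrences of unknowns or their inverses. Thus $x^{-1}ay=b$, $xay=b$ and $xax=b$ are all allowed, and there is no limit on the number of unknowns or on the number of equations in which an unknown appears. The \emph{graph} of the system has a vertex for each unknown and an edge for each equation with two occurrences. Its components can be treated separately, so we assume that it is connected. A solution is then determined by the value of any one unknown. Our main result is the following.

\begin{theoremb}
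Let $G$ be a word-hyperbolic group. There is an algorithm which takes a connected binary system of size $N$ and, in time $O(N)$, either reports that it has no solution in $G$, or returns an unknown $x$ and its value $g$ in some solution.

If there is a solution and every equation has the form $y^{-1}ay'=b$, then the values of $x$ in all solutions form a coset $Cg$ of a subgroup $C$, and the algorithm also returns generators of $C$.
\end{theoremb}

One cannot ask for the values of all of the unknowns, since their total length may be quadratic, as it is for the system $x_0=1$, $x_{i+1}=ax_i$. For the same reason, eliminating all but one of the unknowns produces lists of quadratic size, so Theorem 2 does not follow in that way from Theorem 1. The number two is best possible unless $\mathrm{P}=\mathrm{NP}$: with three occurrences in each equation the problem is NP-hard in every hyperbolic group that is not virtually cyclic (Proposition \ref{prop:hard}).

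Theorem 2 gives a linear time test for homotopy between simplicial maps from an arbitrary finite complex to a fixed closed negatively curved manifold (Corollary \ref{cor:homotopy}). Linear time tests that are uniform in the target are known for homotopy of closed curves on surfaces \cite{LR} and for isotopy of graphs embedded in surfaces \cite{CdM}. For maps between graphs, where $G$ is free, Wrochna \cite[Section 7]{Wr} reduces the problem to conjugacy of lists and obtains a quadratic bound.

Our last result dispenses with the given pairing between the elements of $A$ and those of $B$.

\begin{theoremc}
Let $G$ be a word-hyperbolic group. There is an algorithm which takes two finite subsets $A$ and $B$ of $G$, given by words of total size $N$, and in time $O(N)$ returns a set $F$ of boundedly many words such that
\[ \{g\in G : A^g=B \text{ as sets}\}=C_G(A)F. \]
In particular, $A$ and $B$ are conjugate if and only if $F$ is non-empty.
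\end{theoremc}

The algorithms are deterministic. As in \cite{BH,EH} we use the RAM model; only integers of $O(\log N)$ bits are needed, and the name of an unknown is an integer at most $N$, counted as one symbol. Theorem 1 also holds for the multi-head Turing machines considered in \cite{BH}, but we make no such claim for Theorems 2 and 3. The constants depend on the group and are far too large for practical use.

We use the algorithm of \cite{BH} as a subroutine, but only on lists with a bounded number of entries. The plan is to solve a few of the equations, look for an equation that the solution violates, add it, and repeat. Chains of centralisers in $G$ have bounded length, so the number of rounds is bounded. For lists it is enough always to add the shortest violated equation, and this proves Theorem 1 in Section \ref{sec:lists}.

For binary systems the main difficulty is to check a proposed solution that is too long to be written down. Section \ref{sec:equal} shows that, if a sequence of $n$ elements is produced by multiplying repeatedly by generators on both sides, then all equalities between its terms can be found in time $O(n)$. Theorem 2 is deduced in Section \ref{sec:systems}. In Section \ref{sec:sets} we attach at most three points of the Cayley graph to a finite subset of $G$, and use them to reduce Theorem 3 to checking a bounded number of candidates.

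\section{Notation}\label{sec:notation}

Fix a word-hyperbolic group $G$ and a finite ordered generating set $X=X^{-1}$. Choose an integer $\delta\ge1$ such that geodesic triangles in the Cayley graph $\Gamma$ are $\delta$-thin. A quantity is \emph{bounded} if it has an upper bound that depends only on $G$ and $X$. Any finite amount of information about $G$ may be built into our algorithms.

We write $|w|$ for the length of a word $w$ over $X$, and $|w|_G$ for the distance from $1$ to the element that it represents. Words are used to denote group elements and vertices of $\Gamma$, and equalities are in $G$ unless they are said to be equalities of words. We put $a^g=g^{-1}ag$ and $C(A)=C_G(A)$. The \emph{size} of a list or system is the number of its words or equations plus the number of symbols in them.

The shortlex least representative of $w$ is $\pi(w)$. The words $\pi(w)$ form a regular language that is closed under taking subwords \cite[Theorem 3.4.5 and Corollary 2.5.2]{ECHLPT}. By a result of Shapiro proved in \cite{EH}, $\pi(w)$ can be computed in linear time. A word $z$ is \emph{straight} if all of its positive powers are geodesic.

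The Gromov product at the identity is $(x,y)=\frac12(|x|_G+|y|_G-d(x,y))$. Thinness says that, for $r\le(x,y)$, the points at distance $r$ from $1$ on geodesics $[1,x]$ and $[1,y]$ are within $\delta$ of each other. It implies that
\begin{equation}\label{eq:gromov}
(x,z)\ge\min\{(x,y),(y,z)\}-\delta,
\end{equation}
that $d(1,[x,y])\le(x,y)+\delta$, and that each side of a geodesic quadrilateral lies within $2\delta$ of the union of the other three.

We use the following standard facts; see \cite[Chapter III.$\Gamma$]{BrHa} and \cite[Chapter 8]{GdlH}. There are finitely many conjugacy classes of finite subgroups, and every infinite subgroup has an element of infinite order. If $a$ has infinite order, then
\[ E(a)=\{g\in G:\langle a\rangle^g\cap\langle a\rangle\ne1\} \]
is a subgroup containing $\langle a\rangle$ with finite index, and it has a finite normal subgroup with infinite cyclic or infinite dihedral quotient. Its subgroup $C(a)$ has infinite centre, so $C(a)=T\rtimes\langle\zeta\rangle$, where $\zeta$ has infinite order and the finite group $T$ consists of all of the torsion elements of $C(a)$.

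Two constants will be used throughout:
\begin{itemize}
\item $f$, the largest order of a finite subgroup of $G$;
\item $e:=(f!)^2$.
\end{itemize}

\section{Ordered lists}\label{sec:lists}

\subsection{Results from \cite{BH}}

We need the following results of Buckley and Holt, which are numbered as in the arXiv version of their paper.

\begin{proposition}[{\cite[Theorems 1 and 2, Sections 3.5 and 4.5]{BH}}]\label{prop:BH}
Let $A$ and $B$ be lists of a bounded number of words, each of length at most $\mu$, where $\mu\ge1$. In time $O(\mu)$ one can decide whether they are conjugate, find a conjugating word if so, and find a bounded number of words that generate $C(A)$. All of these words have length $O(\mu)$.
\end{proposition}

We can multiply these generators together until either no new elements appear or more than $f$ have been found. So in time $O(\mu)$ we can also decide whether $C(A)$ is finite and, if it is, list its elements, which have length $O(\mu)$.

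\begin{proposition}[{\cite[Proposition 3.13 and Corollary 3.14]{BH}}]\label{prop:BHinf}
One can test in linear time whether a word has infinite order in $G$. Given words $a$ and $b$ of infinite order, one can compute in time $O(|a|+|b|)$ a word $p$, a straight word $z$ and a set $S$ of boundedly many words, such that every $g$ with $a^g=b$ lies in $p\langle z\rangle S$.
\end{proposition}

\subsection{Chains of centralisers}

The two lemmas in this subsection are routine consequences of the facts listed in Section \ref{sec:notation}.

\begin{lemma}\label{lem:exponent}
Let $a\in G$ have infinite order.
\begin{enumerate}[(i)]
\item The $e$-th powers of the elements of $C(a)$ form an infinite cyclic central subgroup of $C(a)$, of index at most $ef$.
\item Every element of $E(a)$ conjugates $a^e$ to $a^{\pm e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g$ normalises a finite subgroup $T$, and let $t\in T$. Then $g^{f!}$ centralises $T$, and $(gt)^{f!}=g^{f!}t'$ for some $t'\in T$. Hence $(gt)^e=g^e$. Applied to $C(a)=T\rtimes\langle\zeta\rangle$, this shows that the set of $e$-th powers is the central subgroup $\langle\zeta^e\rangle$, which proves (i). A conjugate of $a$ in $E(a)$ has the form $a^{\pm1}t$, with $t$ in a finite normal subgroup of $E(a)$, and (ii) follows.
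\end{proof}

\begin{lemma}\label{lem:chain}
If $A_0\subseteq\cdots\subseteq A_k$ are subsets of $G$ with distinct centralisers, then $k\le(e+2)f$.
\end{lemma}

\begin{proof}
The groups $H_i=\langle A_i\rangle$ increase strictly and the groups $C_i=C(A_i)$ decrease strictly, so at most $f$ of each are finite. The indices for which both are infinite, if there are any, form an interval $[i,j]$. Choose $a\in H_i$ of infinite order. The infinite subgroup $C_j$ of $C(a)$ contains $a^n$ for some $n>0$. Then $C(a^n)$ contains both $C_i$ and $H_j$, and so its centre lies in $C_j$. By Lemma \ref{lem:exponent} we have $|C_i:C_j|\le ef$, so the interval contains at most $ef$ indices.
\end{proof}

The elements that conjugate a list $A$ to a list $B$ form either the empty set or a coset $C(A)g$. So the lemma has the following consequence. If pairs of entries are appended to $A$ and $B$ one at a time, and each pair strictly reduces the set of conjugating elements, then only a bounded number of pairs can be appended.

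\subsection{Testing conjugacy of $A$ and $B$}\label{sec:greedy}

We now prove Theorem 1. Put $n_i=|a_i|+|b_i|+1$. For a set $J$ of indices, let $A_J$ and $B_J$ be the corresponding sublists. Say that $J$ \emph{implies} $i$ if every element that conjugates $A_J$ to $B_J$ also conjugates $a_i$ to $b_i$.

The algorithm maintains a set $J$, initially empty, and the number $\lambda=\max(\{1\}\cup\{n_j:j\in J\})$, in such a way that $J$ implies every $i$ with $n_i<\lambda$. Each round consists of the following steps.
\begin{enumerate}
\item Apply Proposition \ref{prop:BH} to $A_J$ and $B_J$. If they are not conjugate, return \textsc{False}. Otherwise let $g$ be the conjugating word and $S$ the generating set of $C(A_J)$ that are found. (For empty $J$, take $g=1$ and $S=X$.)
\item For each $i$ with $n_i\ge\lambda$, test whether $a_i^g=b_i$ and $a_i$ commutes with every element of $S$. This holds if and only if $J$ implies $i$.
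\item If no test fails, return $g$ and $S$. Otherwise add to $J$ a failing index $i$ for which $n_i$ is least.
\end{enumerate}

The choice in Step 3 preserves the stated property of $J$. If no test fails then $J$ implies every index, so $A^g=B$ and $\langle S\rangle=C(A)$. By Lemma \ref{lem:chain}, the number of rounds and the size of $J$ are bounded.

Step 1 takes time $O(\lambda)$ and produces a bounded number of words of length $O(\lambda)$. An index $i$ is tested only when $n_i\ge\lambda$, so its test takes time $O(n_i)$. A round therefore takes time $O(N)$. On a Turing machine, Steps 2 and 3 need one pass through the input, because $n_i$ can be compared in unary with $\lambda$, and with the least failing value so far, in time $O(n_i)$. If the lists are not conjugate, then a second run with $B=A$ finds $C(A)$. This proves Theorem 1.

\section{Testing many equalities at once}\label{sec:equal}

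A \emph{labelled tree} is a finite rooted tree in which each edge carries a pair $(u,v)$ of words. Its size is the number of vertices plus the total length of these words. Each vertex has a \emph{value} in $G$: the root has value $1$, and if an edge labelled $(u,v)$ leads from a parent with value $g$, then the child has value $ugv$. The aim of this section is to prove the following result.

\begin{proposition}\label{prop:equal}
There is an algorithm \textsc{Partition} which, given a labelled tree of size $n$, partitions its vertices according to their values in time $O(n)$.
\end{proposition}

The values can have total length of order $n^2$, so they must be stored with a good deal of sharing. A \emph{trie} is a finite prefix-closed set of words, stored as a rooted tree in which each node records its parent, its children, its last letter and its length.

\subsection{Multiplying on one side}

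Besides $\pi$ we need the normal form $\bar\pi(g)=\pi(g^{-1})^{-1}$, where the outer inverse is the formal inverse of a word. In this subsection $\nu$ denotes either $\pi$ or $\bar\pi$. In both cases $\nu(G)$ is a prefix-closed regular language of geodesic words, with exactly one word for each element.

Let $w$ be a word of length $n\ge1$, and let $p_t\in G$ be represented by its first $t$ letters. The words $\nu(p_{t-1})$ and $\nu(p_t)$ may already differ in their first letters. Nevertheless, each step contributes only a bounded number of new prefixes on average.

\begin{lemma}\label{lem:hull}
The words $\nu(p_0),\ldots,\nu(p_n)$ have $O(n)$ distinct prefixes in all.
\end{lemma}

\begin{proof}
Put $\theta=2^{-1/(2\delta)}$ and $q(x,y)=\theta^{(x,y)}$. By (\ref{eq:gromov}) we have $q(x,z)\le\sqrt2\max\{q(x,y),q(y,z)\}$. As in the construction of visual metrics \cite[Chapter III.H.3]{BrHa}, it follows that
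\begin{equation}\label{eq:chain}
q(x_0,x_k)\le2\sum_{i=1}^kq(x_{i-1},x_i)
\end{equation}
for all $x_0,\ldots,x_k$ with $k\ge1$. Indeed, let $\sigma$ be the sum, and choose $j$ so that the terms before the $j$-th, and also those after it, add up to at most $\sigma/2$. By induction, $q(x_0,x_{j-1})\le\sigma$ if $j>1$, and $q(x_j,x_k)\le\sigma$ if $j<k$. Since also $q(x_{j-1},x_j)\le\sigma$, we get $q(x_0,x_k)\le2\sigma$.

We count the prefixes of a given length $r\ge0$. Let $I_r=\{t:|p_t|_G\ge r\}$, give each $t\in I_r$ the weight $\theta^{|p_t|_G-r}\le1$, and let $\Omega_r$ be the total weight. Cut each maximal interval of consecutive integers in $I_r$ into pieces, working from left to right and ending a piece as soon as its weight is at least $1$. Every piece has weight less than $2$, and only the last piece of an interval can have weight less than $1$. The first member $t$ of each interval has $|p_t|_G=r$, and so forms a piece of weight $1$. Hence there are at most $2\Omega_r$ pieces.

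Let $s<t$ lie in the same piece. Since $(p_{i-1},p_i)\ge|p_i|_G-1$, inequality (\ref{eq:chain}) gives $q(p_s,p_t)\le4\theta^{r-1}$; that is, $(p_s,p_t)\ge r-1-4\delta$. By thinness, the prefixes of length $r$ of $\nu(p_s)$ and $\nu(p_t)$ represent elements at distance at most $9\delta+2$. Distinct prefixes represent distinct elements, so each piece accounts for a bounded number of prefixes of length $r$. The lemma follows, because
\[ \sum_{r\ge0}\Omega_r=\sum_{t=0}^n\ \sum_{r=0}^{|p_t|_G}\theta^{|p_t|_G-r}\le\frac{n+1}{1-\theta}. \qedhere \]
\end{proof}

We construct these prefixes only as they are needed. Hyperbolic triangulations of the plane are generated in a similar lazy fashion in \cite{KC}.

\begin{lemma}\label{lem:trie}
In time $O(n)$ one can construct the trie of all prefixes of $\nu(p_0),\ldots,\nu(p_n)$, together with a pointer to the node $\nu(p_t)$ for each $t$.
\end{lemma}

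\begin{proof}
Let $\Delta$ be the ball of radius $\delta+1$ about $1$ in $G$. Geodesics with the same initial vertex and adjacent final vertices fellow travel, so $\nu(G)$ is the language of an automatic structure \cite[Theorem 2.3.5]{ECHLPT}. Thus, for each $h\in\Delta$, the padded pairs $(\nu(g),\nu(gh))$ form a regular language. By projection, the set of words $\nu(g)$ for which $\nu(gh)$ ends in a given letter is regular. So there is a fixed finite state automaton whose state after reading $\nu(g)$ determines, for every $h\in\Delta$, whether $gh=1$ and, if not, the last letter of $\nu(gh)$.

At each node of the trie we store this state, and a table indexed by $\Delta$ that is initially empty. A child of a node can be created in constant time. The following procedure \textsc{Multiply}$(g,h)$ takes the node $\nu(g)$ and $h\in\Delta$, and returns the node $\nu(gh)$.
\begin{enumerate}
\item If $gh=1$, return the root. If entry $h$ of the table at $\nu(g)$ is filled, return it.
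\item Let $x$ be the last letter of $\nu(gh)$. Let $y$ be the last letter of $\nu(g)$, or the empty word if $g=1$. Call \textsc{Multiply}$(gy^{-1},yhx^{-1})$ to obtain the node $\nu(ghx^{-1})$.
\item Find the child of that node with last letter $x$, creating it if necessary. Store it as entry $h$ of the table at $\nu(g)$, and return it.
\end{enumerate}
Starting with just the root, call \textsc{Multiply}$(p_{t-1},p_{t-1}^{-1}p_t)$ for $t=1,\ldots,n$.

At depth $i\ge1$ of the recursion, $\nu(g)$ and $\nu(gh)$ are obtained from $\nu(p_{t-1})$ and $\nu(p_t)$ by deleting the last $i$ letters, or all letters if there are fewer. Their lengths differ by at most $1$, and the smaller length is at most $(p_{t-1},p_t)$. So $h\in\Delta$ by thinness, and all of the calls are legitimate. The recursion terminates because $|gh|_G$ decreases.

Only prefixes of the words $\nu(p_t)$ are created, so there are $O(n)$ table entries by Lemma \ref{lem:hull}. For each $t$, one call stops at Step 1, and every other call fills a new entry. Hence the total time is $O(n)$.
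\end{proof}

\subsection{Comparing words that are not written down}

Say that a word $W$ is \emph{described} in a trie $\mathcal T$ if we are given its length and nodes $U$ and $U'$ of $\mathcal T$, each of length at least $|W|/2$, such that $U$ is a suffix of $W$ and $U'$ is a suffix of $W^{-1}$.

\begin{lemma}\label{lem:names}
Suppose that $O(n)$ words $W_i$ are described in a trie $\mathcal T$ with $O(n)$ nodes. Then the indices $i$ can be partitioned according to equality of the $W_i$ as words in time $O(n)$.
\end{lemma}

\begin{proof}
Let $(\ell_i,U_i,U_i')$ be the description of $W_i$. Let $V_i$ be the shortest word in $\{U_j:\ell_j=\ell_i\}$ that is a suffix of $U_i$. This is also the shortest word in that set that is a suffix of $W_i$, so it depends only on the word $W_i$. Define $V_i'$ in the same way from the $U_j'$. Both have length at least $\ell_i/2$, so together with $\ell_i$ they determine $W_i$. Thus $W_i$ and $W_j$ are the same word if and only if $(\ell_i,V_i,V_i')=(\ell_j,V_j,V_j')$. When the nodes are numbered these are triples of integers of magnitude $O(n)$, which can be radix sorted in time $O(n)$. It remains to compute the $V_i$; the $V_i'$ are treated likewise.

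We use the failure function of Aho and Corasick \cite{AC}. For non-empty $U\in\mathcal T$, let $\phi(U)$ be the longest proper suffix of $U$ in $\mathcal T$. For $U\in\mathcal T$ and $x\in X$, let $\psi(U,x)$ be the longest suffix of $Ux$ in $\mathcal T$. The values $\phi(x)$, and those of $\psi$ at the root, are immediate. For non-empty $U$, if $Ux\in\mathcal T$ then $\psi(U,x)=Ux$ and $\phi(Ux)=\psi(\phi(U),x)$, and otherwise $\psi(U,x)=\psi(\phi(U),x)$. So both functions can be computed in order of increasing length in time $O(n)$.

In the tree with parent function $\phi$, the ancestors of $U$ are its suffixes in $\mathcal T$. Traverse this tree depth first, keeping an initially empty array indexed by lengths. On entering $U$, for each $i$ with $U_i=U$, write $U$ in cell $\ell_i$ if that cell is empty; the cell then contains $V_i$. On finally leaving $U$, clear the cells that were written on entering it. This takes time $O(n)$.
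\end{proof}

\subsection{Multiplying on both sides}

\begin{proof}[Proof of Proposition \ref{prop:equal}]
Traverse the tree depth first, applying the labels one letter at a time on the way down and cancelling them on the way back. This reduces the problem, with $n$ changed by a bounded factor, to that of partitioning a sequence
\[ g_0=1,\qquad g_t=l_tg_{t-1}r_t\quad(1\le t\le n), \]
where the $l_t$ and $r_t$ are given words of length at most $1$.

Divide $\{0,\ldots,n\}$ into \emph{blocks} as follows. The first block starts at $0$. If a block starts at $s$, compute $w=\pi(g_s)$, put $k=\lfloor|w|/10\rfloor$, and let the block consist of those $t\le n$ with $s\le t\le s+k$. The word $w$ for the next block can be computed from this one in time $O(k+1)$. Every block except the last has $k+1$ members, and $k\le n$ for the last. So we can afford to spend time $O(k+1)$ on each block.

For each $t$ we shall describe, in a single trie $\mathcal T$, a bounded number of words called the \emph{candidates} for $t$. They will all represent $g_t$, and one of them will be the word $\pi(g_t)$.

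Consider a block, with $s$, $w$ and $k$ as above. If $k\le2\delta$, then $|w|$ is bounded. We compute each $\pi(g_t)$ directly, insert it and its inverse into $\mathcal T$, and take it as the only candidate.

Suppose that $k>2\delta$. For $t$ in the block we have $g_t=u_twv_t$, where $u_t=l_t\cdots l_{s+1}$ and $v_t=r_{s+1}\cdots r_t$ have length at most $k$. Split the word $w$ as $w_1w_2w_3$ with $|w_1|=|w_3|=2k$. For each pair $h_1,h_2$ of words of length at most $2\delta$, we take as a candidate the word $W=PZQ$, where
\[ P=\pi(u_tw_1h_1),\qquad Z=\pi(h_1^{-1}w_2h_2),\qquad Q=\pi(h_2^{-1}w_3v_t). \]
Then $W$ represents $g_t$, and
\begin{equation}\label{eq:lengths}
|P|<4k,\qquad|Q|<4k,\qquad|W|\ge|g_t|_G\ge8k.
\end{equation}

To see that $\pi(g_t)$ is a candidate, take a geodesic quadrilateral with corners $u_t^{-1}$, $1$, $w$ and $wv_t$, whose long sides are labelled by $w$ and $\pi(g_t)$. The vertices $w_1$ and $w_1w_2$ are at distance at least $k>2\delta$ from the two short sides. So the side labelled $\pi(g_t)$ passes through $w_1h_1$ and $w_1w_2h_2$ for some $h_1,h_2$ as above. By (\ref{eq:lengths}), the first of these lies in its first half and the second in its second half. Subwords of $\pi(g_t)$ are shortlex least, so these vertices divide it into $P$, $Z$ and $Q$.

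By (\ref{eq:lengths}) again, $W$ is described by its length and the words $ZQ$ and $Z^{-1}P^{-1}$. Fix $h_1$ and $h_2$, and let $t$ vary over the block. The word $Z$ does not change, and we insert $Z$ and $Z^{-1}$ into $\mathcal T$. The words $h_2^{-1}w_3v_t$ are prefixes of a single word of length $O(k)$, so Lemma \ref{lem:trie} produces a trie containing all of the words $Q$ in time $O(k)$. We copy it into $\mathcal T$ below the node $Z$, reusing any nodes that are already present. Since $P^{-1}$ is the word $\bar\pi(h_1^{-1}w_1^{-1}u_t^{-1})$, the same method puts all of the words $Z^{-1}P^{-1}$ into $\mathcal T$. The lengths $|W|$ can be read off from the nodes. So the block is dealt with in time $O(k)$.

Now $g_s=g_t$ if and only if $s$ and $t$ have a candidate in common. Apply Lemma \ref{lem:names}, and form the bipartite graph that joins each $t$ to the classes of its candidates. It has $O(n)$ edges, and its connected components give the required partition.
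\end{proof}

\section{Binary systems}\label{sec:systems}

\subsection{Conjugating elements with a given square}

Eliminating unknowns from a binary system can produce equations $x=ux^{-1}v$ as well as conjugacy equations. We first extend Proposition \ref{prop:BH} to allow one of these.

\begin{lemma}\label{lem:square}
Let $A$ and $B$ be lists of a bounded number of words, and let $u$ and $v$ be words, all of length at most $\mu$, where $\mu\ge1$. In time $O(\mu)$ one can find $x\in G$ with $A^x=B$ and $x=ux^{-1}v$, or determine that there is none.
\end{lemma}

\begin{proof}
Put $y=u^{-1}x$ and $c=u^{-1}v$, and replace $A$ by $A^u$. The equations become $A^y=B$ and $y^2=c$. Every solution conjugates the concatenated list $A'=(A,B,c)$ to $B'=(B,A^c,c)$. By Proposition \ref{prop:BH}, we may assume that we have found $g$ with $A'^g=B'$. Let $H=\langle A'\rangle=\langle B'\rangle$ and $C=C(H)$. The solutions are the elements of $Cg$ with square $c$. Every element of $Cg$ normalises $H$, and hence $C$. If $C$ is finite, we test all elements of $Cg$, so assume that it is infinite.

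Suppose first that all entries of $A'$ have finite order. They centralise an element of infinite order in $C$, so $H$ is finite. Fix representatives of the conjugacy classes of finite subgroups. By testing $A'$ against each list of the same length in these subgroups, we find $w$ of length $O(\mu)$ such that $H^w$ lies in one of them. Now $(A^w,B^w,c^w)$ is one of a fixed finite set of instances of the problem. We look up the answer in a table, and conjugate it back by $w^{-1}$. (The table can be pre-computed by \cite{DaGu}.)

Suppose instead that an entry $a$ of $A'$ has infinite order. Proposition \ref{prop:BHinf} gives $p$, $z$ and $S$ with $Cg\subseteq p\langle z\rangle S$. Put $\zeta=pzp^{-1}$. Since $Cg$ is infinite, it contains distinct elements $pz^is$ and $pz^js$, so $\zeta$ has infinite order and $\zeta^{i-j}\in C$. The group $C\le C(a)$ is virtually cyclic, so its normaliser lies in $E(\zeta)$. In particular $H$ and $Cg$ lie in $E(\zeta)$. As $H$ centralises $\zeta^{i-j}$, Lemma \ref{lem:exponent} shows that $\zeta^e\in C$.

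Any solution therefore has the form $y=\zeta^{eq}y_0$, where $q\in\mathbb Z$ and $y_0=pz^rs\in Cg$, with $0\le r<e$ and $s\in S$. If $y_0$ inverts $\zeta^e$, then $y_0^2=y^2$, and $y_0$ is itself a solution. Otherwise $y_0$ centralises $\zeta^e$, so $z^{2eq}=p^{-1}cy_0^{-2}p$. Since $z$ is straight, this gives
\[ 2e\,|q|\,|z|=|p^{-1}cy_0^{-2}p|_G. \]
So, for each of the boundedly many pairs $(r,s)$, it suffices to test $y_0$ and at most two further words $pz^{eq+r}s$. All of these have length $O(\mu)$.
\end{proof}

\subsection{Solving the system}

We now prove Theorem 2. Equations without unknowns are checked directly and discarded. Each of the others can be rewritten, with no more letters, as $y=c$ or as $y'=uy^{\epsilon}v$, where $y$ and $y'$ are unknowns, possibly the same, and $\epsilon=\pm1$.

Choose an unknown $x$, taking one that occurs in an equation $x=c$ if possible. Choose a spanning tree of the graph of the system with root $x$, and write the equation on each tree edge so that it expresses the child in terms of the parent. A value $g$ for $x$ then determines a value $g_y$ for every unknown $y$.

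\begin{lemma}\label{lem:check}
There is an algorithm \textsc{Check} which, given a word $g$, either confirms that the values $g_y$ solve the system or returns an equation that they violate. It runs in time $O(N+|g|)$.
\end{lemma}

\begin{proof}
We build a labelled tree with two vertices $[y]$ and $[y^{-1}]$ for each unknown $y$, having values $g_y$ and $g_y^{-1}$. Attach $[x]$ and $[x^{-1}]$ to a new root by edges labelled $(1,g)$ and $(1,g^{-1})$. For each tree equation $y'=uy^\epsilon v$, attach $[y']$ to $[y^\epsilon]$ with label $(u,v)$, and $[y'^{-1}]$ to $[y^{-\epsilon}]$ with label $(v^{-1},u^{-1})$.

For each remaining equation $y'=uy^\epsilon v$, attach a leaf to $[y^\epsilon]$ with label $(u,v)$, and for each equation $y'=c$, attach a leaf to the root with label $(1,c)$. In both cases the equation holds if and only if the leaf has the same value as $[y']$. The tree has size $O(N+|g|)$, so one call of \textsc{Partition} tests all of the equations.
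\end{proof}

If there is an equation $x=c$, then \textsc{Check}$(c)$ solves the problem. So assume that every equation has two occurrences of unknowns. Substituting along the spanning tree turns any one equation, in time $O(N)$, into a \emph{derived equation} $x=ux^{\epsilon}v$ with $|u|+|v|\le3N$. This holds for $g$ if and only if the original equation holds for the values $g_y$. We call it \emph{positive} or \emph{negative} according to the sign of $\epsilon$. A positive equation is the conjugacy equation $(u^{-1})^x=v$.

The algorithm maintains a set $\Sigma$ of equations in $x$, initially empty. They are consequences of the system, they have length $O(N)$, and at most one is negative. Each round consists of the following steps.
\begin{enumerate}
\item Use Proposition \ref{prop:BH} or Lemma \ref{lem:square} to find a solution $g$ of $\Sigma$. If there is none, return \textsc{False}.
\item Run \textsc{Check}$(g)$. If it succeeds, return $g$. Otherwise compute the derived equation $x=ux^\epsilon v$ of the violated equation.
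\item If $\epsilon=-1$ and $\Sigma$ already contains a negative equation $x=u_0x^{-1}v_0$, add the positive equation $x=uu_0^{-1}xv_0^{-1}v$ to $\Sigma$. Otherwise add $x=ux^\epsilon v$.
\end{enumerate}

In the first case of Step 3, the added equation is equivalent to the derived one in the presence of $x=u_0x^{-1}v_0$. So in both cases it is a consequence of the system that is violated by $g$. Hence each positive equation that is added strictly reduces the solution set of the positive equations in $\Sigma$. By Lemma \ref{lem:chain}, the number of rounds and the number of equations in $\Sigma$ are bounded. It follows that $|g|=O(N)$ throughout, and that each round takes time $O(N)$.

Finally, suppose that all equations have the form $y^{-1}ay'=b$. Then all derived equations are positive, so the set of values of $x$ in solutions is empty or a right coset of a centraliser $C$. In Step 1 we now compute the whole solution set $\langle S\rangle g$ of $\Sigma$, and in Step 2 we run \textsc{Check} on $g$ and on $sg$ for each $s\in S$. Any failure supplies an equation that reduces the solution set of $\Sigma$, so the number of rounds is bounded as before. If there is no failure, then $Cg\subseteq\langle S\rangle g$ and $S\subseteq C$, so $C=\langle S\rangle$. This completes the proof of Theorem 2.

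\begin{corollary}\label{cor:homotopy}
Fix a finite connected aspherical simplicial complex $\mathcal K$ with hyperbolic fundamental group, such as a triangulated closed manifold of negative curvature. Given a finite simplicial complex $Y$ and two simplicial maps $Y\to\mathcal K$, one can decide in linear time whether they are homotopic.
\end{corollary}

\begin{proof}
By collapsing a spanning tree of $\mathcal K$, assign to each oriented edge of $\mathcal K$ a fixed word in the generators of $\pi_1(\mathcal K)$. The two maps then assign words $\alpha(\eta)$ and $\beta(\eta)$ to each oriented edge $\eta$ of $Y$. Introduce an unknown $x_v$ for each vertex $v$ of $Y$, to represent the path followed by the image of $v$ during a homotopy. If $\eta$ runs from $u$ to $v$, then the homotopy extends over $\eta\times[0,1]$ if and only if $x_u^{-1}\alpha(\eta)x_v=\beta(\eta)$. Since $\mathcal K$ is aspherical, there is no obstruction to extending it over the simplices of higher dimension. Now apply Theorem 2 to each component.
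\end{proof}

\subsection{Three occurrences}

For torsion-free groups, the next result follows from the NP-hardness of quadratic equations \cite{KMTV}. We give a direct proof that allows torsion.

\begin{proposition}\label{prop:hard}
If $G$ is not virtually cyclic, then it is NP-hard to decide the solvability of systems over $G$ with at most three occurrences of unknowns in each equation.
\end{proposition}

\begin{proof}
Choose $a$ of infinite order, let $\langle z\rangle$ be the group of $e$-th powers in $C(a)$, and choose $b\notin E(z)$. No non-trivial power of $z$ commutes with a non-trivial power of $z^b$. So the values of $x$ in the solutions of
\[ [y,a]=1,\qquad x=y^e,\qquad [x,(xz^{-1})^b]=1 \]
are exactly $1$ and $z$. With a bounded number of extra unknowns for partial products, these equations can be written with at most three occurrences in each.

Given a collection of sets of at most three Boolean variables, it is NP-hard to decide whether exactly one variable in each set can be made true \cite{Sch}. Take a copy of the above equations for each variable, and for each set require the product of the corresponding unknowns $x$ to be $z$. This is the required reduction.
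\end{proof}

\section{Unordered lists}\label{sec:sets}

The purpose of this section is to prove Theorem 3. We may assume that $G$ is infinite and that $A$ and $B$ are non-empty. We replace all words by their shortlex representatives, and remove repetitions by inserting them into a trie.

We write $\alpha\lesssim\beta$ if $\alpha-\beta$ is bounded above, and $\alpha\approx\beta$ if $|\alpha-\beta|$ is bounded. \emph{Near} means at bounded distance, and to \emph{estimate} $\alpha$ is to compute an integer $\beta\approx\alpha$. When these terms occur in both the hypothesis and the conclusion of a statement, the second bound may depend on the first. No bound depends on $A$ or $B$.

\subsection{Axes}

Let $\|a\|=\lim_{n\to\infty}|a^n|_G/n$. This is invariant under conjugation, is at most $|a|_G$, and is positive exactly when $a$ has infinite order. It differs by a bounded amount from the least displacement $\min_xd(x,ax)$; see \cite[Chapter 10, Proposition 6.4]{CDP}.

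We need the \emph{axis} $M(a)$ of an arbitrary element $a$, which consists of the vertices whose displacement exceeds the least one by at most a suitable fixed constant. By \cite[Proposition 2.3.3]{DeGr} (see also \cite[Section 2]{Cou}), it is quasiconvex with bounded constant, and
\begin{equation}\label{eq:disp}
|a^x|_G=d(x,ax)\approx\|a\|+2d(x,M(a))\qquad(x\in G).
\end{equation}
Clearly $M(a^g)=g^{-1}M(a)$, and in particular $aM(a)=M(a)$. The elements with $\|a\|$ below any given bound lie in finitely many conjugacy classes. So there is a constant $\epsilon_0>0$ with $\|a\|\ge\epsilon_0$ for all $a$ of infinite order. The next lemma is also well known.

\begin{lemma}\label{lem:line}
Let $a$ have infinite order, and let $\Lambda$ be a geodesic line joining its two fixed points on the boundary of $\Gamma$. Then the Hausdorff distance between $M(a)$ and $\Lambda$ is bounded.
\end{lemma}

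\begin{proof}
Let $p\in M(a)$. The points $a^{\pm n}p$ of $M(a)$ converge to the ends of $\Lambda$, so every point of $\Lambda$ is near $M(a)$ by quasiconvexity.

Let $q$ be a closest point of $\Lambda$ to $p$. The lines $a\Lambda$ and $\Lambda$ are at bounded Hausdorff distance, so $aq$ is near a closest point of $\Lambda$ to $ap$. Also $d(q,aq)\ge\|a\|$. If $\|a\|$ exceeds a suitable constant, then the inequality for projections \cite[Chapter 10, Proposition 2.1]{CDP} gives $\|a\|\approx d(p,ap)\gtrsim\|a\|+2d(p,\Lambda)$, so $p$ is near $\Lambda$. The other elements $a$ lie in finitely many conjugacy classes. For each of them, $M(a)$ is a finite union of cosets $C(a)x$, and hence of $\langle a\rangle$-orbits, so it lies within a finite distance of $\Lambda$.
\end{proof}

For a finite non-empty set $A\subseteq G$ and $x\in G$, define
\[ R_A(x)=\max_{a\in A}d(x,M(a)),\qquad\rho_A=\min_{x\in G}R_A(x). \]
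If $A^g=B$, then $R_B(x)=R_A(gx)$, regardless of how $g$ matches up the elements. We shall use this to locate $g$.

\begin{lemma}\label{lem:profile}
There is a constant $c_1$ such that, if $\gamma$ is a geodesic of length $\ell$ from $x$ to $y$ and $t\in\{0,\ldots,\ell\}$, then
\[ 0\le R_A(\gamma(t))-\max\{0,\ R_A(x)-t,\ R_A(y)-\ell+t\}\le c_1. \]
\end{lemma}

\begin{proof}
By taking maxima, it is enough to treat $A=\{a\}$. The lower bound is the triangle inequality. Let $x'$ and $y'$ be closest points of $M(a)$ to $x$ and $y$. Then $\gamma(t)$ is within $2\delta$ of $[x',y']$, $[x,x']$ or $[y,y']$. In the first case it is near $M(a)$. In the second, $d(\gamma(t),x')\le d(x,x')-t+4\delta$, and the third is similar.
\end{proof}

For a geodesic word $a$, let $p_a$ be its prefix of length $\lfloor|a|/2\rfloor$. Let $u_a=\pi(a^{p_a})$, which is the reduced half-cyclic conjugate used in \cite{BH,EH}. By (\ref{eq:disp}) we have $d(a,M(a))=d(1,M(a))\lesssim|a|/2$, so $p_a$ is near $M(a)$ by Lemma \ref{lem:profile}. Hence
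\begin{equation}\label{eq:estimate}
\|a\|\approx|u_a|,\qquad d(x,M(a))\approx\tfrac12(|a^x|_G-|u_a|).
\end{equation}
These quantities can therefore be estimated in times linear in $|a|$ and in $|a|+|x|$ respectively.

\subsection{Estimating $R_A$}

Applying (\ref{eq:estimate}) to every $a\in A$ would take quadratic time when $x$ is long. This subsection shows how to avoid that.

Run the algorithm of Section \ref{sec:greedy} with both lists equal to some ordering of $A$. Let $a_1,\ldots,a_k$ be the elements that it selects, in order, and put $C_j=C(a_1,\ldots,a_j)$ and $C_0=G$. We call $(a_1,\ldots,a_k)$ a \emph{base} of $A$. By construction $k$ is bounded, $C_k=C(A)$, the lengths $|a_j|$ do not decrease, and every $a\in A$ with $|a|<|a_j|$ centralises $C_{j-1}$.

\begin{lemma}\label{lem:oracle}
Suppose that $C(A)$ is finite. Let $j$ be least such that $C_j$ is finite, and put $\lambda=|a_j|$.
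\begin{enumerate}[(i)]
\item There is an integer constant $K\ge1$ with $R_A(x)\ge|x|_G-K\lambda$ for all $x\in G$.
\item Given a word $x$, one can estimate $R_A(x)$ in time $O(N+|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic from $1$ labelled by $\pi(x)$, and let $\ell$ be its length.

(i) Put $A_0=\{a_1,\ldots,a_j\}$ and $t=\ell-R_{A_0}(x)$. Since $R_A\ge R_{A_0}$, it is enough to bound $t$ by a constant multiple of $\lambda$, so assume that $t>\lambda$. Let $y=\gamma(t)$. As $R_{A_0}(1)\lesssim\lambda$, Lemma \ref{lem:profile} gives $R_{A_0}(y)\approx0$, and then $|a_i^y|_G\lesssim\lambda$ for $i\le j$ by (\ref{eq:disp}). By Proposition \ref{prop:BH}, the coset $C_jy$ contains an element of length $O(\lambda)$, and all elements of the finite group $C_j$ have length $O(\lambda)$. So $t=|y|_G=O(\lambda)$.

(ii) The elements of $A$ that are shorter than $\lambda$ all centralise an element of infinite order in $C_{j-1}$. So at most $f$ of them have finite order. The rest have the same pair of fixed points on the boundary, so their axes are at bounded Hausdorff distance by Lemma \ref{lem:line}. We use (\ref{eq:estimate}) to record an estimate of $d(x,M(a))$ for each of the former, and for just one of the latter if there are any. This takes time $O(N+\ell)$.

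For each $a\in A$ with $|a|\ge\lambda$, put $t=\min\{\ell,K|a|\}$ and record an estimate of
\[ d(\gamma(t),M(a))+\ell-t. \]
This takes time $O(|a|)$. If $t=\ell$, then the quantity is $d(x,M(a))$. Otherwise $d(1,M(a))\lesssim t$, and by Lemma \ref{lem:profile} the quantity differs by a bounded amount from $\max\{\ell-t,\,d(x,M(a))\}$. Here $\ell-t\le\ell-K\lambda\le R_A(x)$ by (i). So the largest of all the recorded numbers is an estimate of $R_A(x)$.
\end{proof}

\subsection{Finding the centres of a set}

Throughout this subsection $C(A)$ is finite, and we write $R$ and $\rho$ for $R_A$ and $\rho_A$.

\begin{lemma}\label{lem:centre}
In time $O(N)$ one can find a word $z_0$ with $R(z_0)\approx\rho$.
\end{lemma}

\begin{proof}
Using (\ref{eq:estimate}) with $x=1$, choose $a\in A$ with $d(1,M(a))\approx R(1)$, and put $p=p_a$. We claim that some vertex $w$ of $[1,p]$ has $R(w)\approx\rho$.

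Let $R(z)=\rho$, and choose $z'\in M(a)$ with $d(z,z')\le\rho$. Put $r=R(1)-\rho$, so that $0\le r\le|z|_G$. By Lemma \ref{lem:profile}, the vertex $w'$ at distance $r$ from $1$ on $[1,z]$ has $R(w')\approx\rho$. We have $(z,z')\ge|z'|_G-\rho\gtrsim r$. Every point of $[z',p]$ is near $M(a)$, so $(z',p)\gtrsim d(1,M(a))\gtrsim r$. Hence $(z,p)\gtrsim r$ by (\ref{eq:gromov}), and $w'$ is near $[1,p]$. This proves the claim.

Now estimate $R(1)$ and $R(p)$. Lemma \ref{lem:profile} then gives an estimate of $R$ at each vertex of $[1,p]$ in constant time, and we take a vertex with least estimate.
\end{proof}

If $\rho$ is small, then $R$ can be close to its minimum along a long segment. We next find the ends of that segment.

\begin{lemma}\label{lem:ends}
Suppose that $A$ contains an element of infinite order. In time $O(N)$ one can find words $z_-$ and $z_+$ with the following property. If $\rho\le c_1$, then $R(z_\pm)\approx0$, and every $y$ with $R(y)\approx0$ is near $[z_-,z_+]$.
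\end{lemma}

\begin{proof}
Choose $a\in A$ of infinite order, and put $p=p_a$ and $u=u_a$. Since $|u|\approx\|a\|\ge\epsilon_0$, there is an integer constant $K'$ with $|u|\le K'\|a\|$. Put
\[ n=\lceil K'(K+1)N/|u|\rceil,\qquad x_\pm=pu^{\pm n}=a^{\pm n}p. \]
Then $n\|a\|\ge(K+1)N$, and the words $pu^{\pm n}$ have length $O(N)$. Compute a geodesic $\gamma$ from $x_-$ to $x_+$, of length $\ell$ say. Estimate $R(x_-)$ and $\ell-R(x_+)$ by Lemma \ref{lem:oracle}, let $t_-$ and $t_+$ be the members of $\{0,\ldots,\ell\}$ closest to the respective estimates, and put $z_\pm=\gamma(t_\pm)$.

Let $\Lambda$ be as in Lemma \ref{lem:line}. The points $p$ and $x_\pm$ are near $\Lambda$, and hence near $M(a^n)$. So $d(p,x_\pm)\approx n\|a\|$ by (\ref{eq:disp}), while $d(x_-,x_+)\ge2n\|a\|$. Thus $x_-$ and $x_+$ are near the two ends of a segment of $\Lambda$ of length $2n\|a\|$ whose midpoint is near $p$.

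Suppose that $R(y)\approx0$. Then $y$ is near $\Lambda$, and $d(p,y)\lesssim(K+1)N$ by Lemma \ref{lem:oracle}(i). So $y$ is near that segment, and hence near some vertex $\gamma(t)$. Now $R(\gamma(t))\approx0$, so Lemma \ref{lem:profile} gives
\[ 0\le R(x_-)\lesssim t\lesssim\ell-R(x_+)\le\ell. \]
If $\rho\le c_1$, then there is at least one such $y$. It follows that $t_-\approx R(x_-)$, that $t_+\approx\ell-R(x_+)$ and that $t_-\lesssim t_+$. So $R(z_\pm)\approx0$ by Lemma \ref{lem:profile}. For every such $y$ we have $t_-\lesssim t\lesssim t_+$, so $y$ is near $[z_-,z_+]$.
\end{proof}

We call $z_0$, together with $z_\pm$ when they are defined, the \emph{centres} of $A$, and use a superscript to indicate the set. They have length $O(N)$.

\begin{lemma}\label{lem:match}
There is a constant $c_2$ such that, if $C(A)$ is finite and $A^g=B$, then $C(A)g$ contains an element $zhz'^{-1}$, where $z$ is a centre of $A$, $z'$ is a centre of $B$ and $|h|_G\le c_2$.
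\end{lemma}

\begin{proof}
Recall that $R_B(x)=R_A(gx)$, so $\rho_B=\rho$. If $g$ moves a centre of $B$ near to a centre of $A$, then $g$ itself has the required form.

Suppose that $\rho>c_1$. Both $z_0^A$ and $gz_0^B$ have $R\approx\rho$. Let $\ell$ be the distance between them. Lemma \ref{lem:profile}, applied at $t=\lfloor\ell/2\rfloor$ to a geodesic that joins them, gives
\[ \rho\le c_1+\max\{0,\ \rho-\ell/2+O(1)\}. \]
The maximum cannot be $0$, so $\ell$ is bounded.

Suppose that $\rho\le c_1$ and that $A$ has an element of infinite order. By Lemma \ref{lem:ends} for $A$ and for $B$, the endpoints of each of the geodesics $[z_-^A,z_+^A]$ and $[gz_-^B,gz_+^B]$ are near the other geodesic. So their lengths differ by a bounded amount, and $gz_+^B$ is near $z_-^A$ or $z_+^A$.

Suppose finally that $\rho\le c_1$ and that all elements of $A$ have finite order. Put $z=z_0^A$ and $z'=z_0^B$. By (\ref{eq:disp}), the sets $A^z$ and $B^{z'}$ lie in a fixed ball about $1$. There are only finitely many bijections between subsets of this ball, so any one of them that is induced by conjugation is induced by an element of bounded length. Choose such an element $h$ for the bijection $A^z\to B^{z'}$ induced by $z^{-1}gz'$. Then $zhz'^{-1}$ and $g$ have the same effect on each element of $A$, so $zhz'^{-1}\in C(A)g$.
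\end{proof}

\subsection{Solving the conjugacy problem for sets}

We can now prove Theorem 3. Compute bases of $A$ and $B$, and use them to decide whether $C(A)$ and $C(B)$ are finite. If exactly one is finite, return the empty set. Otherwise we find, in time $O(N)$, a set $F_0$ of boundedly many words that meets every coset $C(A)g$ for which $A^g=B$.

If both centralisers are finite, compute the centres of $A$ and $B$, and let $F_0$ consist of the words $zhz'^{-1}$ in Lemma \ref{lem:match}.

If both are infinite, then $B$ centralises an element of infinite order, so it lies in a group $T\rtimes\langle\zeta\rangle$ with $|T|\le f$. For $t\in T$ we have $(\zeta^nt)^e=\zeta^{ne}$, so $\|\zeta^nt\|=|n|\,\|\zeta\|$, where $\|\zeta\|\ge\epsilon_0$. Hence, for any $a$, only boundedly many $b\in B$ have $\|b\|\approx\|a\|$. Let $(a_1,\ldots,a_k)$ be the base of $A$. By comparing $|u_b|$ with $|u_{a_i}|$ for all $b\in B$ and using (\ref{eq:estimate}), we find for each $i$ a subset $B_i\subseteq B$ of bounded size that contains all conjugates of $a_i$ in $B$. Apply Proposition \ref{prop:BH} to the base and each list in $B_1\times\cdots\times B_k$, and let $F_0$ consist of the conjugating words found. (If $k=0$, take $F_0=\{1\}$.) This set has the required property because the centraliser of the base is $C(A)$.

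It remains to decide, for each $g\in F_0$, whether $Ag=gB$. Form a labelled tree whose root has one child, with label $(1,g)$. To that child attach a leaf with label $(a,1)$ for each $a\in A$, and a leaf with label $(1,b)$ for each $b\in B$. This tree has size $O(N)$, and \textsc{Partition} shows whether the two families of leaves have the same set of values. We return the set $F$ of those $g$ for which they do, and Theorem 3 is proved.

\end{document}
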